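\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vcsp}{VCSP}
\newcommand{\demo}{\hfill$\triangle$}

\begin{document}

\title{Submodular Piecewise Linear Valued CSPs\\ Are Solvable in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodirsky, Mamino, and Viola showed that valued constraint satisfaction problems (VCSPs) for piecewise linear \emph{homogeneous} cost functions over the rationals are in P if the cost functions have fully symmetric fractional polymorphisms of all arities. They conjectured that for submodular cost functions homogeneity is not needed. We prove this conjecture. The cost functions may be non-convex, discontinuous, and take the value $+\infty$, and for bounded arity they may be part of the input. Our algorithm computes the exact infimum and decides whether it is attained. We also show that, unless $\mathrm P=\mathrm{NP}$, homogeneity cannot be dropped from their general theorem: there is a piecewise linear valued structure with totally symmetric polymorphisms of all arities whose VCSP is NP-hard.
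\end{abstract}

\section{Introduction}

An instance of a \emph{valued constraint satisfaction problem (VCSP)} consists of a sum of cost functions, applied to finitely many variables, and a threshold. One has to decide whether some assignment makes the sum at most the threshold. Hard constraints are expressed by the cost $+\infty$. Over finite domains, the complexity of this problem is known for every finite set of cost functions \cite{KKR,Bulatov,Zhuk}. The basic linear programming relaxation is exact precisely when there are fully symmetric fractional polymorphisms of all arities \cite{KTZ}, and submodular functions are the best-known example.

Bodirsky, Mamino, and Viola \cite{BMV18,BMV} began the corresponding study over $\Q$. They proved that the same algebraic condition gives a polynomial-time algorithm for \emph{piecewise linear homogeneous (PLH)} cost functions. In particular, this covers submodular PLH functions. Homogeneity is a strong restriction: an inequality bounding a piece can only compare a variable with a constant or with a multiple of another variable, so that even $y=x+1$ is excluded. Their proof replaces $\Q$ by a \emph{sample} of polynomial size, and they observed that no such sample exists once both $y=x+1$ and $y=2x$ are available. Nevertheless, they conjectured that the VCSP is in P for all submodular \emph{piecewise linear (PL)} cost functions.

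\begin{example}\label{ex:intro}
Suppose that we have to choose production levels subject to set-up costs, capped joint charges, and penalties for missing prescribed affine relations. Typical cost functions are
\[
g_1(x)=\begin{cases}+\infty&x<0\\0&x=0\\1&x>0,\end{cases}\qquad
g_2(x,y)=\min(x+y,1),\qquad g_3(x,y)=|y-2x-1|.
\]
All three are submodular and PL. The first two are not convex, and the last two are not PLH. \demo
\end{example}

Some parts of the conjecture were known. Bodirsky and Mamino \cite{BMmedian} solved the feasibility problem in polynomial time. With a fixed number of variables, all PL VCSPs are tractable \cite{BMV20}. Viola and \v{Z}ivn\'y \cite{VZ} weakened the algebraic condition of \cite{BMV} to block symmetry, but their result still needs an efficient sampling algorithm. The general algorithms for continuous submodular minimisation \cite{Bach,ALS} discretise the domain. They reach accuracy $\varepsilon$ in time polynomial in $1/\varepsilon$, whereas an exact solution requires a polynomial in $\log(1/\varepsilon)$.

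In this article we prove the conjecture (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The algorithm is uniform: the cost functions may be given in the input if their arity is bounded, and for finite-valued continuous cost functions no bound on the arity is needed.

In Section~\ref{sect:cells} we show that a submodular PL function is convex on the cells of an arrangement of hyperplanes with non-negative normals. There can be exponentially many cells, but a chain of points meets only polynomially many. In Section~\ref{sect:lp} we optimise over a single cell by linear programming. Section~\ref{sect:scaling} contains the core of the proof. We maintain a short list of cells from which near-optimal points can be assembled by lattice operations, and we show how such a list can be used to compute another one with half the error. In Section~\ref{sect:poly} we extract the exact infimum and a minimiser.

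It is natural to hope for more, namely that the general theorem of \cite{BMV} holds for all PL cost functions. In Section~\ref{sect:sym} we show that this fails unless $\mathrm P=\mathrm{NP}$, even if the polymorphisms are totally symmetric and themselves PL. Section~\ref{sect:conclusion} lists the questions that remain open.

\section{Valued Constraint Satisfaction Problems}

A \emph{cost function} is a map $g\colon\Q^k\to\Q\cup\{+\infty\}$, and $\dom(g)$ is the set of points where it is finite. A \emph{valued structure} $\Gamma$ interprets each symbol of its signature by a cost function. We call $g$ \emph{PL} if, as a partial function, it is first-order definable over $(\Q;+,1,\le)$, and \emph{PLH} if it is first-order definable over $(\Q;<,1,(c\,\cdot)_{c\in\Q})$.

\begin{definition}
Let $\Gamma$ have a finite signature. An instance of $\vcsp(\Gamma)$ is a number $u\in\Q$ together with a sum $f=\sum_t f_t$, in which each \emph{term} $f_t$ is a cost function of $\Gamma$ applied to some of the variables $x_1,\dots,x_n$. The question is whether $f(x)\le u$ for some $x\in\Q^n$.
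\end{definition}

An $r$-ary \emph{fractional polymorphism} of $\Gamma$ is a finitely supported probability distribution $\omega$ on operations $o\colon\Q^r\to\Q$ such that
\[\E_{o\sim\omega}\, g\big(o(x^1,\dots,x^r)\big)\le\frac1r\sum_{l=1}^r g(x^l)\]
for all cost functions $g$ of $\Gamma$ and all tuples $x^1,\dots,x^r$; here $o$ acts componentwise. It is \emph{fully symmetric} if each operation in its support depends only on the multiset of its arguments, and \emph{totally symmetric} if each depends only on the set of its arguments. The following result is our point of comparison and is not used in the proofs.

\begin{theorem}[\cite{BMV}]\label{thm:bmv}
If $\Gamma$ is a PLH valued structure with finite signature and fully symmetric fractional polymorphisms of all arities, then $\vcsp(\Gamma)$ is in P.
\end{theorem}

\section{Submodular Cost Functions over the Rationals}

We order $\Q^n$ componentwise and write $\wedge$ and $\vee$ for the componentwise minimum and maximum. A cost function $g$ is \emph{submodular} if $g(x\wedge y)+g(x\vee y)\le g(x)+g(y)$ for all $x,y$. Its domain is then a sublattice.

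\subsection{Piecewise Linear Functions}

A \emph{polyhedron} is the solution set of finitely many strict or weak rational linear inequalities. By quantifier elimination \cite{FR}, a cost function is PL if, and only if, its domain is a disjoint union of finitely many polyhedra $P$, the \emph{pieces}, on each of which it agrees with an affine function $\ell_P$. As in \cite{BMV20}, PL functions in the input are given by listing the pieces and the affine functions. \emph{Size} always means length in binary.

\begin{theorem}\label{thm:main}
For every fixed $k$ there is a polynomial-time algorithm for the following problem. The input is a sum $f$ of submodular PL cost functions, each of which has arity at most $k$ or is finite-valued and continuous. The task is to compute $\inf f\in\Q\cup\{\pm\infty\}$, to decide whether $f$ has a minimiser of finite cost, and if so to find one.
\end{theorem}

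\begin{corollary}\label{cor:main}
If $\Gamma$ is a PL valued structure with finite signature whose cost functions are submodular, then $\vcsp(\Gamma)$ is in P.
\end{corollary}

\subsection{Lattice Preliminaries}

We write $\langle Z\rangle$ for the sublattice generated by $Z\subseteq\Q^n$. The first part of the next lemma is an instance of the Baker--Pixley theorem \cite{BP}. For set functions, the second part is due to Devanur et al.\ \cite{DDSSS}. Axiotis et al.\ \cite{AKMSV} used it to obtain geometric convergence for sums of submodular set functions, which suggested its role here.

\begin{lemma}\label{lem:hull}
A point $x$ lies in $\langle Z\rangle$ if, and only if, for all $i,j\le n$ (including $i=j$) there is $z^{ij}\in Z$ with $z^{ij}_i\ge x_i$ and $z^{ij}_j\le x_j$. In this case $x=\bigvee_i\bigwedge_j z^{ij}$, and every non-negative submodular function $e$ satisfies $e(x)\le\sum_{i,j}e(z^{ij})$.
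\end{lemma}

\begin{proof}
Fix $i,j$, and suppose that $x$ and $x'$ have witnesses. The witness of the point with the larger $i$-th coordinate serves for $x\vee x'$, and the witness of the point with the smaller $j$-th coordinate serves for $x\wedge x'$. So the points satisfying the condition form a sublattice containing $Z$. Conversely, $\bigwedge_j z^{ij}$ lies below $x$ and agrees with $x$ in coordinate $i$, which gives the formula. Finally, both $e(y\wedge z)$ and $e(y\vee z)$ are at most $e(y)+e(z)$.
\end{proof}

All probability distributions below have finite support and rational weights. For a distribution $\mu$ on $\Q^n$ and $0<\theta\le1$, let $X^\mu_i(\theta)$ be the least $s$ with $\mu(x_i\le s)\ge\theta$. The following fact is standard \cite{Lovasz,Bach}.

\begin{lemma}\label{lem:sort}
The points $X^\mu(\theta)$ form a finite chain in the sublattice generated by the support of $\mu$. If $g$ is submodular, then $\int_0^1g(X^\mu(\theta))\,d\theta\le\E_\mu g$.
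\end{lemma}

\begin{proof}
View $\mu$ as the uniform distribution on a list of points, and apply a sorting network whose comparators replace $(x,y)$ by $(x\wedge y,x\vee y)$.
\end{proof}

A \emph{box} is a product of intervals, which may be open or closed at either end and may be single points. A \emph{grid} is a partition of each axis into finitely many intervals. Its boxes form a product of finite chains. If $g$ is submodular and bounded below, then $\tau\mapsto\inf_\tau g$ is submodular on this product, because $x\in\tau$ and $x'\in\tau'$ imply $x\wedge x'\in\tau\wedge\tau'$ and $x\vee x'\in\tau\vee\tau'$. For the same reason, minimising over some of the variables preserves submodularity. A \emph{step function} is a cost function that is constant on the boxes of a grid. It is specified by the grid and an evaluation procedure.

\subsection{Algorithmic Tools}

We use three classical facts.
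\begin{itemize}
\item[(F1)] Linear programs can be solved, and relative interior points of polytopes can be found, in polynomial time. Optimal values, and suitable optimal and feasible points, have polynomial size, also in the presence of strict inequalities \cite{GLS,SchrijverLP}.
\item[(F2)] Let $\mathcal L$ be a sublattice of a product of finite chains, given as an intersection of explicit sublattice constraints on at most two coordinates. One can test whether $\mathcal L$ is empty, and minimise a rational-valued submodular function on $\mathcal L$ given by an evaluation oracle, in polynomial time. This is submodular minimisation over a ring family \cite[Chapter~10]{GLS}, \cite[Chapter~49]{SchrijverCO}; the description of the ring family is obtained by constraint propagation.
\item[(F3)] Let $D_K=\{p/q \mid p,q\in\mathbb Z,\ |p|\le K,\ 1\le q\le K\}$. The neighbours in $D_K$ of a rational number can be computed by continued fractions, in time polynomial in its size and in $\log K$ \cite[Chapter~5]{GLS}. Distinct elements differ by at least $K^{-2}$, so bisection on $D_K$ takes $O(\log K)$ steps.
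\end{itemize}

\section{Convexity on Cells}\label{sect:cells}

A hyperplane is \emph{monotone} if it has a non-negative normal vector. The \emph{cells} of a finite set of hyperplanes $a\cdot x=b$ are the non-empty sets on which all signs of the expressions $a\cdot x-b\in\Q$ take prescribed values in $\{-,0,+\}$. A \emph{precedence relation} is a set $E\subseteq\Q^2$ that is closed under decreasing the first and increasing the second coordinate. A \emph{slab description} of $E$ is a partition of $\Q$ into finitely many points and open intervals such that, for $s$ in each part, $(s,s')\in E$ is equivalent to one (possibly trivial) strict or weak linear inequality.

\begin{theorem}\label{thm:cells}
Let $g$ be a submodular PL function which has arity at most $k$ or is finite-valued and continuous. For fixed $k$, one can compute in polynomial time
\begin{enumerate}
\item a definition of $\dom(g)$ by a conjunction of conditions $(x_i,x_j)\in E$, where each $E$ is a precedence relation with a slab description, and
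\item a set $\HH$ of monotone hyperplanes such that $g$ is convex on every cell of $\HH$.
\end{enumerate}
\end{theorem}

The first item is close to the description of median-closed relations in \cite{BMmedian}. The folding step in the proof is modelled on the midpoint convexity of L-convex functions \cite{Murota}.

\begin{proof}
Suppose first that $g$ is finite-valued and continuous, so that item~1 is trivial. Let $\HH$ consist of the monotone hyperplanes among those bounding the pieces. Consider a point $p$ in an open cell of $\HH$ that lies on exactly one bounding hyperplane $a\cdot x=b$. Then $a_i>0>a_j$ for some $i,j$, and near $p$ the function $g$ is an affine function plus $\vartheta\max(0,a\cdot x-b)$. Increase $p_i$ by $\varepsilon/a_i$ to get one point, and $p_j$ by $\varepsilon/|a_j|$ to get another. Submodularity for this pair gives $\vartheta\ge0$. So $g$ is convex along generic segments in an open cell, and by continuity on its closure. Every cell lies in such a closure.

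Now suppose that $g$ has arity $k$. By Lemma~\ref{lem:hull}, $\dom(g)$ is defined by the conditions $(x_i,x_j)\in E_{ij}$, where
\[E_{ij}=\{(s,s')\mid z_i\ge s\text{ and }z_j\le s'\text{ for some }z\in\dom(g)\}.\]
As the dimension is fixed, Fourier--Motzkin elimination expresses $E_{ij}$ as a union of polygons in polynomial time. Cutting the first axis at all vertical bounding lines and at all crossings of bounding lines gives a slab description. We put into $\HH$ the hyperplanes $x_i=s$ for all these cuts $s$. Then $\dom(g)$ meets every cell in a convex set.

Let $\mathcal A$ consist of the hyperplanes bounding the pieces and of all sets $\{\ell_P=\ell_{P'}\}$ that are hyperplanes. A \emph{flat} is a non-empty intersection of members of $\mathcal A$, possibly $\Q^k$ itself. There are polynomially many flats. For each flat, choose non-negative vectors orthogonal to it that span the same space as all such vectors. Add to $\HH$ the hyperplanes with these normals that contain the flat.

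Let $C$ be a cell of $\HH$, let $p\in C\cap\dom(g)$, and let $v$ be parallel to $C$. We prove the following for all small $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $p+\varepsilon v\in\dom(g)$, then $\lim_{\varepsilon\downarrow0}g(p+\varepsilon v)\le g(p)$.
\item[(b)] If $p\pm\varepsilon v\in\dom(g)$, then $g(p+\varepsilon v)+g(p-\varepsilon v)\ge2g(p)$.
\end{itemize}
On a segment in $C\cap\dom(g)$, these statements say that the PL function $g$ is continuous with non-decreasing slopes in the interior, and can only jump upwards at the ends. So they imply item~2.

For $u\in\Q^k$ write $g(p+\varepsilon u)=c(u)+\varepsilon d(u)$ for small $\varepsilon>0$, with $c(u)=+\infty$ if these points are outside $\dom(g)$. The function $c$ is submodular and $c(2u)=c(u)$. Whenever a submodular inequality for $c$ is a finite equality, the same inequality holds for $d$.

Let $T$ be the direction space of the smallest flat through $p$. For $t\in T$, the points $p+\varepsilon u$ and $p+\varepsilon(u+t)$ have the same signs with respect to $\mathcal A$. Moreover, if $\ell_P(p)=\ell_{P'}(p)$, then $\ell_P$ and $\ell_{P'}$ agree on that flat. Hence
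\begin{equation}\label{eq:inv}
c(u+t)=c(u),\qquad d(u+t)-d(u)=\kappa_{c(u)}(t)\quad\text{if }c(u)<+\infty,
\end{equation}
where $\kappa_{c(u)}$ is a linear function on $T$ that depends only on the value $c(u)$.

By strict complementarity \cite{SchrijverLP}, there are non-negative vectors $h\in T$ and $a\in T^\perp$ with complementary supports. Let $J$ be the support of $h$, and let $\Q^J$ be the space of vectors supported in $J$. Adding a multiple of $a$ shows that every vector in $T^\perp$ that vanishes on $J$ is a difference of two non-negative vectors in $T^\perp$. These are orthogonal to $v$, since the hyperplanes of $\HH$ chosen for our flat contain $p$ and therefore $C$. It follows that $v=t_0+v'$ with $t_0\in T$ and $v'\in\Q^J$.

For $u\in\Q^J$, let $\alpha$ be the average of the largest and the smallest of the ratios $u_i/h_i$, $i\in J$. To \emph{fold} $u$ is to replace it by the componentwise absolute value $|u-\alpha h|$. This reduces the number of distinct ratios if there are several, and produces $0$ otherwise. So finitely many folds turn $u$ into $0$. For any $w$, the join and the meet of $w+u$ and $w-u$ are $w+|u|$ and $w-|u|$. By \eqref{eq:inv} and submodularity, folding does not increase $c(w+u)+c(w-u)$. Therefore
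\begin{equation}\label{eq:mid}
c(w+u)+c(w-u)\ge2c(w)\qquad(w\in\Q^k,\ u\in\Q^J).
\end{equation}
Taking $w=u$ shows that $c(u)\le c(0)$ whenever $u\in\Q^J$ and $c(u)$ is finite. Since $c(v)=c(v')$, this proves (a).

In the situation of (b), fold $v'$ repeatedly. For each vector $u$ that occurs, $c(u)$ and $c(-u)$ are finite, hence at most $c(0)$, and by \eqref{eq:mid} both are equal to $c(0)$. So translating $u$ by an element of $T$ leaves $d(u)+d(-u)$ unchanged, by \eqref{eq:inv}, and passing from $u$ to $|u|$ does not increase it. We conclude that $d(v)+d(-v)=d(v')+d(-v')\ge2d(0)=0$. Together with $c(\pm v)=c(0)=g(p)$, this proves (b).
\end{proof}

\section{Optimising over a Cell and Finding Feasible Points}\label{sect:lp}

From now until Section~\ref{sect:poly}, fix an input $f=\sum_t f_t$ as in Theorem~\ref{thm:main}, with $n$ variables. We may assume that every variable occurs and that no variable is repeated within a term. Apply Theorem~\ref{thm:cells} to each term, and let $\HH$ be the set of all resulting hyperplanes, viewed in $\Q^n$. Put $M=|\HH|$. From now on, \emph{cell} means cell of $\HH$. Since the signs are monotone functions of $x$, we have:
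\begin{itemize}
\item a chain in $\Q^n$ meets at most $2M+1$ cells, each in consecutive elements;
\item if $y\le y'$ lie in the same cell, then so does the box $[y,y']$.
\end{itemize}

Choosing one piece for each term turns the minimisation of $f$ into a linear program. By (F1) we can therefore compute integers $R_0$ and $R$ of polynomial size with the following properties. If $\inf f$ is finite, then it is at least $-R_0$, and restricting $f$ to $[-R,R]^n$ changes neither the infimum nor whether it is attained. If $\inf f=-\infty$, then $f$ takes a value below $-R_0$ on $[-R,R]^n$. It thus suffices to treat the restriction, and \emph{we assume that all terms are restricted to this box}. The conclusions of Theorem~\ref{thm:cells} remain valid.

\begin{lemma}\label{lem:cell}
Given a cell $C$, a box $B$, and a rational $\eta>0$, one can compute $\inf_{C\cap B}f$ in polynomial time. If it is finite, one can also compute a point of $C\cap B$ whose value exceeds it by at most $\eta$.
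\end{lemma}

\begin{proof}
We use the disjunctive formulation of Balas \cite{Balas}. Intersect the pieces of each term $f_t$ with the cell of its own hyperplanes that is determined by $C$. The system $\Sigma(C)$ has variables $x\in\Q^n$ and, for each resulting piece $P$, a number $\lambda_P\ge0$ and a vector $w_P$. For each term, it requires that $\sum_P\lambda_P=1$ and that $\sum_Pw_P$ is the tuple of arguments of the term. For each inequality $a\cdot y\le b$ or $a\cdot y<b$ of $P$, it requires $a\cdot w_P\le b\lambda_P$. The pieces include the bounds $\pm R$, so $\lambda_P=0$ forces $w_P=0$. The \emph{cost} of a solution is the linear function $\sum_{\lambda_P>0}\lambda_P\ell_P(w_P/\lambda_P)$.

Add the weak versions of the inequalities of $B$. Call a solution \emph{proper} if $x\in B$ and every strict inequality of every piece with $\lambda_P>0$ holds strictly. A proper solution has $x\in C\cap B$, and by convexity of the terms $f(x)$ is at most its cost. Conversely, each $x\in C\cap B\cap\dom(f)$ gives a proper solution of cost $f(x)$.

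Compute a relative interior point $\xi$ of the solution polytope. An inequality that is tight at $\xi$ is tight on the whole polytope. If a strict inequality of $B$ is tight at $\xi$, there is no proper solution. If a strict inequality of a piece $P$ with $\lambda_P(\xi)>0$ is tight, then every proper solution has $\lambda_P=0$; we add this equation and repeat. Eventually we find that there is no proper solution, or $\xi$ is proper. In the latter case let $\xi'$ minimise the cost over the final polytope. Then $\lambda_P(\xi')>0$ implies $\lambda_P(\xi)>0$, so $(1-\varepsilon)\xi'+\varepsilon\xi$ is proper for $0<\varepsilon<1$. Hence the cost of $\xi'$ is the infimum, and a small $\varepsilon$ gives the required point.
\end{proof}

We need the next lemma twice: to start the algorithm, and to decide attainment. A \emph{strip constraint} on $(x_i,x_j)$ is given by numbers $s_0\le\dots\le s_r$ and closed bounded polyhedra $P_1,\dots,P_r$ in variables $(a,b,w)$, where $w$ is a vector, such that $s_{l-1}\le a\le s_l$ on $P_l$. It is satisfied by $x$ if some point of some $P_l$ has $a\ge x_i$ and $b\le x_j$.

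\begin{lemma}\label{lem:strip}
Given finitely many strip constraints and a closed bounded box, one can find a common solution in the box, or decide that there is none, in polynomial time.
\end{lemma}

\begin{proof}
Let the box be contained in $[-K,K]^n$. For one constraint, put
\[\varphi_l(s)=\min\{b\mid(a,b,w)\in P_l,\ a\ge s\},\qquad \varphi=\min(K+1,\varphi_1,\dots,\varphi_r),\]
with $\min\emptyset=+\infty$. These functions are non-decreasing, each $\varphi_l$ is closed and convex, and the constraint says $\varphi(x_i)\le x_j$. On $(s_{l-1},s_l]$, the functions $\varphi_{l'}$ are infinite for $l'<l$ and constant for $l'>l$. So this interval splits, at a point found by linear programming, into a left-open interval on which $\varphi=\varphi_l$ and one on which $\varphi$ is constant. On each side of $(s_0,s_r]$ the function $\varphi$ is constant.

Let $V(x)$ be the sum of $\max(0,\varphi(x_i)-x_j)$ over all constraints. It is submodular because each $\varphi$ is non-decreasing. Cut the sides of the given box at all the points above into left-open intervals, keeping the leftmost point as a separate interval. On a box $\tau$ of this grid, $V$ agrees with a convex function whose minimum over the closure of $\tau$ is given by a linear program. By monotonicity of the $\varphi$, this convex function is at least $V$ on the closure. We minimise $\tau\mapsto\inf_\tau V$ by (F2). If the minimum is positive, there is no solution. If it is $0$, the corresponding linear program yields a point with $V=0$.
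\end{proof}

\begin{corollary}\label{cor:feas}
Given $K\ge R$ and a closed box $B\subseteq[-K,K]^n$, one can in polynomial time either find a point of $B\cap\dom(f)$ or correctly report that $B\cap\dom(f)\cap D_K^n$ is empty.
\end{corollary}

\begin{proof}
Each slab of each precedence relation defining $\dom(f)$ gives a polygon, which we intersect with $[-K,K]^2$. Replace each strict inequality by a weak one with slack $\rho$, where $\rho>0$ has polynomial size and is so small that no point of $D_K^2$ is lost. We obtain strip constraints that hold on $\dom(f)\cap D_K^n$ and whose solutions lie in $\dom(f)$. Apply Lemma~\ref{lem:strip}.
\end{proof}

\section{Halving the Error}\label{sect:scaling}

Assume that $\dom(f)\ne\emptyset$. Put $m=\inf f$, and call $e=f-m$ the \emph{excess}. In this section we are given an integer $K\ge R$ and a rational $0<\delta\le1$, and we write $D=D_K$. We assume that there is a point
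\[x^*\in D^n\quad\text{with}\quad e(x^*)\le\delta,\]
which is fixed for the analysis but unknown to the algorithm. \emph{Polynomial} means polynomial in $\log K$ and the sizes of $f$ and $\delta$.

\begin{definition}
A \emph{query} $(i,j,s,s')$, with $s,s'\in D$, denotes the box of all $x\in[-K,K]^n$ with $x_i\ge s$ and $x_j\le s'$. A \emph{$\Delta$-probe} is a deterministic procedure that, given a query, either fails or returns a point of the box with excess at most $\Delta$, and that does not fail if the box contains $x^*$.

A \emph{$\Delta$-guide} consists, for each pair $(i,j)$, of numbers $s_0<\dots<s_r=s_{r+1}$ in $D$ and cells $C_0,\dots,C_r$ with the following property. There are an $l$ with $s_l\le x_i^*\le s_{l+1}$ and a point $z\in C_l$ such that
\[z_i\ge x^*_i,\qquad z_j\le x^*_j,\qquad e(z)\le\Delta.\]
\end{definition}

\begin{proposition}\label{prop:guide}
An $8n^2\delta$-guide can be computed in polynomial time.
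\end{proposition}

The proof alternates between probes and guides. A guide records only elements of $D$ and sign vectors, so neither the sizes of numbers nor the running time grow from one phase to the next.

\subsection{From Probes to Guides}

\begin{lemma}\label{lem:probeguide}
Let $\Delta\ge\delta$. With polynomially many calls to a $\Delta$-probe one can compute an $n^2\Delta$-guide, in which $r=O((M+1)\log K)$ for every pair.
\end{lemma}

\begin{proof}
Fix $(i,j)$. Call a point $y$ \emph{good for $s\in D$} if $y_i\ge s$ and, in case $x_i^*\ge s$, also $y_j\le x_j^*$.

By bisection find $\bar s\in D$ such that the query $(i,j,\bar s,K)$ succeeds, while $\bar s=K$ or the query for the successor of $\bar s$ fails. Then $x_i^*\le\bar s$. For any $s\le\bar s$ in $D$ we can find an answer $z(s)$ of the probe that is good for $s$, as follows. If $(i,j,s,K)$ succeeds, find by bisection an $s'$ such that $(i,j,s,s')$ succeeds, while $s'=-K$ or the query for the predecessor of $s'$ fails. The answer is good, because $x^*_i\ge s$ implies $x^*_j\ge s'$. If $(i,j,s,K)$ fails, then $x_i^*<s$ and we take $z(s)=z(\bar s)$.

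We maintain an increasing list of numbers $s\in D$, with points $y(s)$ that are good for $s$ and form a non-decreasing chain. Initially the list consists of $-K$ and $\bar s$, with $y(-K)=z(-K)\wedge z(\bar s)$ and $y(\bar s)=z(\bar s)$. Between neighbours $s<s''$ we can insert any $t\in D\cap(s,s'')$, with
\[y(t)=\big(z(t)\vee y(s)\big)\wedge y(s'').\]
This point lies between $y(s)$ and $y(s'')$ and is good for $t$.

In each round, we insert a number between all neighbours for which $y(s)$ and $y(s'')$ lie in different cells and $D\cap(s,s'')\neq\emptyset$. We choose the least element of $D\cap(s,s'')$ that is not below the midpoint of the convex hull of this set. A round makes at most $2M$ insertions and halves the diameters of the sets concerned. So the process stops after $O(\log K)$ rounds.

Let $s_0<\dots<s_r$ be the final list, and let $C_l$ be the cell of $y(s_l)$. If $x^*_i=s_l$, take $z=y(s_l)$. Otherwise $s_l<x_i^*<s_{l+1}$ for some $l$, so $y(s_{l+1})\in C_l$, and we take $z=(x^*\vee y(s_l))\wedge y(s_{l+1})\in C_l$. In both cases $z_i\ge x_i^*$ and $z_j\le x_j^*$. The point $z$ lies in the sublattice generated by $x^*$ and the answers of the probe, so $e(z)\le n^2\Delta$ by Lemma~\ref{lem:hull}.
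\end{proof}

\subsection{Minimising Step Functions}

For the next three lemmas, fix a $\Delta$-guide as in Lemma~\ref{lem:probeguide}, with $\Delta$ of polynomial size. Compute the least infimum of $f$ over a cell of the guide. It lies in $[m,m+\Delta]$. After adding a constant to $f$ we may assume that it equals $\Delta$, so that
\[0\le m\le\Delta.\]
We answer a query by applying Lemma~\ref{lem:cell} to its box and to every cell of the guide. If one of the infima is at most $2\Delta$, we return a point of value at most $3\Delta$; otherwise we fail. By the definition of a guide, this is a $3\Delta$-probe. We call it the \emph{coarse probe}.

Let $\MM$ be the sublattice generated by all possible answers of the coarse probe. Lattice operations create no new coordinate values, so the points of $\MM$ have polynomial size. By Lemma~\ref{lem:hull},
\begin{equation}\label{eq:U}
0\le f\le U:=4n^2\Delta\quad\text{on }\MM.
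\end{equation}

\begin{lemma}\label{lem:step}
Let $B$ be a box and let $A$ be a submodular step function that is finite on $\dom(f)$. There is a procedure that either fails or returns a point $z\in\MM\cap B$. If $x^*\in B$, it does not fail and $A(z)\le A(x^*)$. It runs in polynomial time, counting the sizes of $B$, of the grid, and of the values of $A$ as part of the input and using an oracle for $A$.
\end{lemma}

\begin{proof}
Intersect each interval of the grid with the corresponding side of $B$. Shrink the result to the convex hull of its points in $D$, and discard it if there are none. Ask the coarse probe all queries $(i,j,s,s')$ in which $s$ is a left endpoint on axis $i$ and $s'$ is a right endpoint on axis $j$. Let $Z$ be the set of answers.

Let $\mathcal L$ be the set of products $\tau=\prod_i[p_i,q_i]$ of the shrunken intervals such that for all $i,j$ some $z^{ij}\in Z$ has $z^{ij}_i\ge p_i$ and $z^{ij}_j\le q_j$. As in Lemma~\ref{lem:hull}, each of these conditions defines a sublattice, and $\bigvee_i\bigwedge_jz^{ij}$ is a point of $\tau\cap\MM$. In particular $A$ is finite on $\mathcal L$. If $x^*\in B$, then the product containing $x^*$ belongs to $\mathcal L$. We fail if $\mathcal L$ is empty. Otherwise we minimise $A$ over $\mathcal L$ by (F2) and return the corresponding point.
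\end{proof}

\subsection{Lower Bounds along a Chain}

We measure distances between distributions by the usual dyadic embedding. Bisect the interval $[-2K,2K)$ repeatedly into half-open intervals, down to a polynomial depth $q$ at which each interval contains at most one number that is a coordinate of a point of $\MM$. Let $\Phi(x)$ be the $0/1$-vector that records, for each $i$ and each interval $I$ of depth $0,\dots,q$, whether $x_i\in I$. Put
\[\Phi(\mu)=\E_\mu\Phi,\qquad\kappa=n(q+1).\]
These vectors have exponentially many entries, but are sparse. They are non-negative and have squared Euclidean norm at most $\kappa$, so any two are at squared distance at most $2\kappa$. On the coordinates of points of $\MM$, a half-line $H$ coincides with a disjoint union of at most $q+1$ of our intervals. Hence distributions $\mu,\nu$ on $\MM$ satisfy
\begin{equation}\label{eq:kolm}
|\mu(x_i\in H)-\nu(x_i\in H)|\le\kappa\,\|\Phi(\mu)-\Phi(\nu)\|.
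\end{equation}

Given a distribution $\mu$ on $\MM$, group the points of the chain $X^\mu$ by cells. Let $B_1,\dots,B_r$, in increasing order, be the closed boxes spanned by the first and the last point of each group. Then $r\le2M+1$, and each $B_l$ lies in a cell. So Lemma~\ref{lem:cell} computes
\[v(\mu)=\min_l\ \inf_{B_l}f\ \in[0,U],\]
together with a point whose value is as close to it as we wish. Put
\[W=8(M+1)n^2U,\qquad L=2n(2M+1)\kappa(U+W).\]
The next lemma is a block version of the greedy lower bound for submodular functions \cite{Lovasz}. What matters is that $W$ and $L$ do not depend on the size of the support of $\mu$.

\begin{lemma}\label{lem:cut}
Given $\mu$, one can construct a submodular step function $G$, with a grid of polynomial size and a polynomial-time evaluation procedure, such that $-W\le G\le f$ on $\Q^n$ and
\[\E_\nu G\ge v(\mu)-L\,\|\Phi(\nu)-\Phi(\mu)\|\quad\text{for all distributions $\nu$ on $\MM$.}\]
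\end{lemma}

\begin{proof}
Write $B_l=[w^{2l-1},w^{2l}]$. Then $w^1\le\dots\le w^{2r}$ is a chain in $\MM$. Let $w^0$ and $w^{2r+1}$ have all coordinates $-\infty$ and $+\infty$, respectively, and put $\pi_t(x)=(x\vee w^t)\wedge w^{t+1}$ for $0\le t\le2r$. These maps are lattice homomorphisms. Summing the inequalities $f(x\vee w^{t-1})+f(w^t)\ge f(\pi_{t-1}(x))+f(x\vee w^t)$ gives
\begin{equation}\label{eq:chain}
f(x)\ge\sum_{t=0}^{2r}f(\pi_t(x))-\sum_{t=1}^{2r}f(w^t).
\end{equation}
On each box $[w^t,w^{t+1}]$ we define a submodular function $g_t\le f$ that agrees with $f$ at the finite ones among $w^t$ and $w^{t+1}$. It is constant on the boxes of the grid that splits side $i$ into its endpoints and its interior.

\emph{Odd $t$.} The box is one of the $B_l$. Let $g_t(x)$ be the infimum of $f$ over the grid box containing $x$. It is computed by Lemma~\ref{lem:cell}, and $g_t\ge v(\mu)\ge0$.

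\emph{The cases $t=0$ and $t=2r$.} Let $w$ be the finite endpoint, and put $g_t(x)=f(w)-U\,|\{i\mid x_i\ne w_i\}|$. For $x\ne w$ we have $g_t(x)\le0\le f(x)$ by \eqref{eq:U}.

\emph{Other even $t$.} For a corner $c$ of the box, put
\[g^\circ(c)=\min_{c'}\big(f(c')+U\,|\{i\mid c_i\ne c_i'\}|\big),\]
where $c'$ ranges over the corners in $\dom(f)$. The Hamming distance is submodular on pairs of corners, so $g^\circ$ is submodular. It is computed by (F2), since $\dom(f)$ is defined by binary constraints. Clearly $g^\circ\le f$. By \eqref{eq:U}, we have $0\le g^\circ\le(n+1)U$, and $g^\circ$ agrees with $f$ at $w^t$ and $w^{t+1}$. Let $\lfloor x\rfloor$ be the largest corner below $x$, and put
\[g_t(x)=g^\circ(\lfloor x\rfloor)-(n+1)U\,|\{i\mid w^t_i<x_i<w^{t+1}_i\}|.\]
This function is submodular, and it is at most $0$ unless $x$ is a corner. So $g_t\le f$.

Now define $G(x)=\sum_{t=0}^{2r}g_t(\pi_t(x))-\sum_{t=1}^{2r}f(w^t)$. This is a submodular step function, and $G\le f$ by \eqref{eq:chain}. Moreover,
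\[G\ge-(r+1)n(n+1)U-2rU\ge-W.\]
If $x\in B_l$, then $\pi_t(x)=w^{t+1}$ for $t<2l-1$ and $\pi_t(x)=w^t$ for $t>2l-1$. All terms but one cancel, and $G(x)=g_{2l-1}(x)\ge v(\mu)$.

Let $\Omega$ be the set of $\theta$ for which $X^\nu(\theta)$ lies in no $B_l$. For $\theta\in\Omega$, one of the $2nr$ inequalities defining the boxes $B_l$ holds for $X^\mu(\theta)$ but not for $X^\nu(\theta)$. For a fixed inequality, the sets of $\theta$ where it holds for $X^\mu$ and for $X^\nu$ are nested intervals, whose lengths are its probabilities under $\mu$ and $\nu$. By \eqref{eq:kolm}, $\Omega$ has measure $|\Omega|\le2nr\kappa\|\Phi(\nu)-\Phi(\mu)\|$. Lemma~\ref{lem:sort} gives $\E_\nu G\ge v(\mu)-(U+W)|\Omega|$, as required.
\end{proof}

\subsection{From Guides to Better Probes}

We combine the last two lemmas in a proximal method with lower models (cf.\ \cite{AD}). Each proximal step is carried out by the Frank--Wolfe method \cite{FW}.

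\begin{lemma}\label{lem:solve}
Let $\eta=\Delta/(16n^2)$. There is a polynomial-time procedure that, given the box $B$ of a query, either fails or returns a point $z\in B\cap\dom(f)$. If $x^*\in B$, it does not fail and $f(z)\le f(x^*)+2\eta$.
\end{lemma}

\begin{proof}
Put
\[\beta=\frac{\eta}{L^2},\qquad\gamma=\frac{\eta^2}{4L^2},\qquad\alpha=\frac{\gamma}{2\kappa}.\]
The number $1/\gamma$ is polynomially bounded, and $\beta(U+W)\le1$. We fail whenever Lemma~\ref{lem:step} fails. Let $\mu$ be concentrated on a point of $\MM\cap B$, obtained from Lemma~\ref{lem:step} with $A=0$. Perform $\lfloor\kappa/\gamma\rfloor+1$ rounds of the following steps.
\begin{enumerate}
\item Record a point of $B_1\cup\dots\cup B_r\subseteq B$ with value at most $v(\mu)+\eta$. Construct $G$ by Lemma~\ref{lem:cut}, and set $\nu=\mu$.
\item Apply Lemma~\ref{lem:step} to $B$ and
\[A(x)=\big(\Phi(\nu)-\Phi(\mu)\big)\cdot\Phi(x)+\beta G(x),\]
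obtaining $z$. The first summand is a sum of unary step functions, so $A$ is a submodular step function.
\item If $\E_\nu A-A(z)>\gamma$, replace $\nu$ by its mixture with the point mass at $z$, with weights $1-\alpha$ and $\alpha$, and return to step~2. Otherwise replace $\mu$ by $\nu$ and end the round.
\end{enumerate}
The output is the best recorded point.

To bound the length of a round, consider
\[\Psi(\nu)=\tfrac12\|\Phi(\nu)-\Phi(\mu)\|^2+\beta\,\E_\nu G.\]
It is at most $\beta U$ initially, and never below $-\beta W$. An update of $\nu$ changes it by
\[\alpha\big(A(z)-\E_\nu A\big)+\tfrac12\alpha^2\|\Phi(z)-\Phi(\nu)\|^2\le-\alpha\gamma+\alpha^2\kappa=-\frac{\gamma^2}{4\kappa}.\]
So a round has at most $4\kappa/\gamma^2$ updates. Each update adds at most one point of $\MM\cap B$ to the support and increases the size of the weights by a polynomial amount. The whole procedure therefore runs in polynomial time.

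Suppose that $x^*\in B$. At the end of a round, $\E_\nu A\le A(x^*)+\gamma$. Since $G(x^*)\le f(x^*)$, we get
\[\big(\Phi(\nu)-\Phi(\mu)\big)\cdot\big(\Phi(\nu)-\Phi(x^*)\big)\le\gamma-\beta\big(\E_\nu G-f(x^*)\big).\]
With $d=\|\Phi(\nu)-\Phi(\mu)\|$, this and Lemma~\ref{lem:cut} yield
\begin{align*}
\|\Phi(\nu)-\Phi(x^*)\|^2-\|\Phi(\mu)-\Phi(x^*)\|^2
&\le-d^2+2\gamma-2\beta\big(v(\mu)-Ld-f(x^*)\big)\\
&\le\beta^2L^2+2\gamma-2\beta\big(v(\mu)-f(x^*)\big).
\end{align*}
If $v(\mu)\ge f(x^*)+\eta$, the last expression is at most $-2\gamma$. The squared distance to $\Phi(x^*)$ starts at no more than $2\kappa$, so this cannot happen in every round. Hence some recorded point has value at most $f(x^*)+2\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:guide}]
Compute a bound $\Delta_0\ge\delta$ of polynomial size for the excess on $\dom(f)$. Corollary~\ref{cor:feas} provides a $\Delta_0$-probe, and Lemma~\ref{lem:probeguide} an $n^2\Delta_0$-guide.

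Suppose that we have a $\Delta$-guide with $\Delta\ge8n^2\delta$. Then $\delta\le2\eta$, where $\eta=\Delta/(16n^2)$. Lemma~\ref{lem:solve}, applied to $[-K,K]^n$, gives a point $z^0$ with $e(z^0)\le4\eta$. To answer a query, apply Lemma~\ref{lem:solve} to its box, and accept the resulting point $z$ if $f(z)\le f(z^0)+4\eta$; otherwise fail. Accepted points have excess at most $8\eta$. If the box contains $x^*$, then $e(z)\le4\eta$, so $z$ is accepted. We thus have an $8\eta$-probe, and Lemma~\ref{lem:probeguide} turns it into a guide with error $8n^2\eta=\Delta/2$.

We discard the old guide and repeat. After polynomially many phases, $\Delta<8n^2\delta$.
\end{proof}

\section{Polynomial-Time PL VCSPs}\label{sect:poly}

\subsection{The Infimum and its Attainment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dom(f)$ is non-empty, then by (F1) it contains a point of polynomial size. So Corollary~\ref{cor:feas} decides whether $\inf f=+\infty$. Assume that this is not the case.

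\emph{The infimum.} By Lemma~\ref{lem:cell}, the infima of $f$ over cells have polynomial size, and $m$ is the least of them. Choose $\delta$ of polynomial size such that distinct infima differ by more than $8n^2\delta$. Then choose $K$ of polynomial size such that $D_K^n$ contains a point of excess at most $\delta$; this is possible by the same lemma. One of the cells in the guide of Proposition~\ref{prop:guide} contains a point of excess at most $8n^2\delta$, so its infimum is $m$. We obtain $m$ by minimising over all cells of the guide.

\emph{Attainment.} We now choose the parameters in the opposite order. First choose $K$ of polynomial size such that, if $f$ has a minimiser, it has a minimiser $x^*\in D_K^n$. The infimum of $f$ over the intersection of a cell with the box of a query has polynomial size. Choose $\delta$ such that each such infimum either equals $m$ or exceeds $m+8n^2\delta$. Run the algorithm of Proposition~\ref{prop:guide}. If it breaks down or exceeds its time bound, there is no minimiser.

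Otherwise we build a strip constraint for each pair $(i,j)$ from the numbers $s_l$ and the cells $C_l$ in the output. Let $\rho>0$ be a parameter, chosen below. The polyhedron for the strip $[s_l,s_{l+1}]$ consists of all $(a,b,\xi,\xi')$ such that $s_l\le a\le s_{l+1}$, $|b|\le K$, and
\begin{itemize}
\item $\xi$ and $\xi'$ solve the system $\Sigma(C_l)$ of Lemma~\ref{lem:cell}, and in both $x_i\ge a$ and $x_j\le b$;
\item the cost of $\xi'$ is at most $m$;
\item $\rho\lambda_P(\xi')\le\lambda_P(\xi)$ for every piece $P$;
\item $c\cdot w_P(\xi)\le(c_0-\rho)\lambda_P(\xi)$ for every strict inequality $c\cdot y<c_0$ of a piece $P$.
\end{itemize}

Every common solution $x$ of these strip constraints is a minimiser. Indeed, for a point of one of the polyhedra, $(1-\varepsilon)\xi'+\varepsilon\xi$ is proper for all $0<\varepsilon<1$. So for all $i,j$ there are points $z$ of arbitrarily small excess with $z_i\ge x_i$ and $z_j\le x_j$. Lemma~\ref{lem:hull} gives $e(x)=0$.

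Conversely, suppose that $x^*$ exists, and fix $(i,j)$. By the definition of a guide and the choice of $\delta$, there is an $l$ with $s_l\le x_i^*\le s_{l+1}$ such that $f$ has infimum exactly $m$ on the intersection of $C_l$ with the box of the query $(i,j,x_i^*,x_j^*)$. For this cell and box, the proof of Lemma~\ref{lem:cell} produces a solution $\xi'$ of cost $m$ and a proper solution $\xi$, such that $\lambda_P(\xi')>0$ implies $\lambda_P(\xi)>0$. The size of $\xi$ is bounded by a polynomial in $\log K$ and the size of $f$. We can therefore fix in advance a $\rho$ of polynomial size that is smaller than every positive weight and every positive slack of $\xi$. As all weights are at most $1$, the tuple $(x_i^*,x_j^*,\xi,\xi')$ lies in the polyhedron. So $x^*$ satisfies all the strip constraints.

Lemma~\ref{lem:strip} now decides whether there is a minimiser, and finds one if there is.
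\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The arities in $\Gamma$ are bounded. An instance is positive if, and only if, $\inf f<u$, or $\inf f=u$ and the infimum is attained.
\end{proof}

\subsection{Maximal Tractability}

The hardness argument of \cite{BMV} does not use homogeneity of the added function. Together with Corollary~\ref{cor:main}, it shows that submodularity is a maximal tractable condition within all PL cost functions.

\begin{corollary}
Let $\Gamma$ be a PL valued structure that contains all submodular PLH cost functions. If all cost functions of $\Gamma$ are submodular, then every reduct with finite signature has a VCSP in P. Otherwise some reduct with finite signature has an NP-hard VCSP.
\end{corollary}

\begin{proof}
If $g$ is not submodular, then neither is its restriction to some finite set $S\subseteq\Q$. By \cite[Theorem~6.7]{CCJK}, this restriction and finitely many submodular functions on $S$ have an NP-hard VCSP. These functions, and the zero function on $S$, become submodular PLH functions when extended by $+\infty$. The latter confines the variables to $S$.
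\end{proof}

\section{Fully Symmetric Fractional Polymorphisms}\label{sect:sym}

We show that Theorem~\ref{thm:bmv} does not extend to PL valued structures, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
There is a PL valued structure $\Gamma$ with finite signature and costs in $\{0,+\infty\}$ such that $\vcsp(\Gamma)$ is NP-hard and $\Gamma$ has totally symmetric fractional polymorphisms of all arities. Each of them is supported on a single PL operation.
\end{theorem}

The source of the hardness is Lagarias's result \cite{Lagarias} that monotone linear inequalities are hard to solve over the integers; see also \cite{BKNV}. Our task is to enforce integrality by PL relations without destroying the polymorphisms.

\begin{proof}
The four relations
\begin{equation}\label{eq:rels}
x\ge1,\qquad x\ge y+z,\qquad x\le2y,\qquad x\le y+2
\end{equation}
are preserved by $\min$. Enlarge each of them by all tuples that have a negative entry. Add the unary relation $\{0\}$ and the relation
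\[\mathrm{Bit}=\{(x,y)\mid x<0\ \text{ or }\ y=2x\ \text{ or }\ y=2x+1\}.\]
The six cost functions of $\Gamma$ are $0$ on these relations and $+\infty$ elsewhere.

Call a finite set \emph{separated} if its elements are non-negative and any two distinct ones differ by at least $1$. Define
\[o_r(x_1,\dots,x_r)=\begin{cases}\min(x_1,\dots,x_r)&\text{if }\{x_1,\dots,x_r\}\text{ is separated,}\\-1&\text{otherwise.}\end{cases}\]
This operation is PL and totally symmetric, and it preserves $\{0\}$. Apply it to $r$ tuples from one of the enlarged relations. If the result has a negative entry, it lies in the relation. Otherwise all input entries are non-negative and the result is their componentwise minimum, which again lies in the relation.

Now apply $o_r$ to $r$ pairs from $\mathrm{Bit}$. If the first entry of the result is negative, we are done. Otherwise the first entries form a separated set $S$, and the second entries lie in $\{2x,2x+1\mid x\in S\}$. For $x<x'$ in $S$ we have $2x'\ge(2x+1)+1$. So the second entries are separated too, and the least of them occurs in a pair with first entry $\min S$. The result is this pair. Hence the point mass at $o_r$ is a fractional polymorphism of $\Gamma$.

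We reduce from the NP-complete problem \textsc{Simultaneous Incongruences} \cite[Problem~AN2]{GJ}: given integers $1\le a_l\le b_l$ in binary, decide whether some integer $x$ satisfies $x\not\equiv a_l\pmod{b_l}$ for all $l$. For each pair $(a,b)=(a_l,b_l)$, choose the least $p\ge1$ with $2^p\ge b$, take new variables $y,y'$, and write down
\begin{equation}\label{eq:sys}
x\ge by+a+1,\qquad y'\le y+2,\qquad x+(b-a+1)+(2^p-b)y'\le2^py'.
\end{equation}
These inequalities imply $by+a<x<b(y+1)+a$. So an integer solution has $x\not\equiv a\pmod b$. Conversely, if the incongruences have a solution, they have one with $\Pi<x\le2\Pi$, where $\Pi=\prod_lb_l$. Then $y=\lfloor(x-a)/b\rfloor\ge0$ and $y'=y+2$ satisfy \eqref{eq:sys}.

By repeated doubling and addition, the first two relations in \eqref{eq:rels} express any inequality $w\ge c_0+\sum_ic_iv_i$ with non-negative integer coefficients, using polynomially many auxiliary variables. The third expresses $w\le2^py'$ in $p$ steps. So \eqref{eq:sys} can be written with the relations \eqref{eq:rels}. If the incongruences are solvable, the resulting system has a solution in $\{0,\dots,2^N-1\}$ for a polynomially bounded $N$.

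Finally, for every variable $v$ of this system, add fresh variables and the constraints
\[u_0\in\{0\},\quad \mathrm{Bit}(u_0,u_1),\quad\dots,\quad\mathrm{Bit}(u_{N-1},v).\]
They say exactly that $v\in\{0,\dots,2^N-1\}$. On such values the enlarged relations agree with the original ones. The resulting instance of $\vcsp(\Gamma)$, with threshold $0$, is thus positive if, and only if, the incongruences are solvable.
\end{proof}

\section{Conclusion and Outlook}\label{sect:conclusion}

We have determined what happens to the two tractability results of \cite{BMV} when homogeneity is dropped. Submodular PL VCSPs are in P, and form a maximal tractable class. In contrast, fully symmetric fractional polymorphisms of all arities do not guarantee tractability for PL cost functions, unless $\mathrm P=\mathrm{NP}$. The same example shows that the sampling hypothesis cannot simply be removed from the general criteria of \cite{BMV,VZ}.

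When the cost functions are part of the input, Theorem~\ref{thm:main} bounds the arity of those that are discontinuous or take the value $+\infty$. This bound is used only in Theorem~\ref{thm:cells}, and we do not know whether it is necessary. Our algorithm is not strongly polynomial, whereas the feasibility algorithm of \cite{BMmedian} is; it would be interesting to close this gap. Finally, Theorem~\ref{thm:hard} does not decide the case of the particular polymorphism $\max$, which is at least as hard as mean payoff games \cite{BMtropical}.

\end{document}
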